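\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}

\begin{document}

\title{Semimetals with arbitrary Chern numbers on the dice optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study fermions on a dice lattice with complex nearest-neighbor tunneling
and oppositely detuned rim sub-lattices. At zero net flux this model is known
to have a semimetal phase with Chern numbers $\pm\{1,-2,1\}$, in which the
bands touch in energy but not in momentum. We obtain the exact phase diagram
for every translation-invariant flux pattern with a rational net flux
$2\pi\nu/q$ per cell. The semimetal exists for every such fraction, and its
three groups of bands carry the Chern numbers $\pm\{q,-2q,q\}$. This is
optimal. For arbitrary nearest-neighbor tunneling with $q$ hub sites per unit
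cell, the two outer Chern numbers are at most $q$ in modulus, all $(2q+1)^2$
combinations occur, and a non-zero value forces the adjacent indirect gap to
vanish exactly. We also determine all two-dimensional lattices on which a
zero indirect gap can survive arbitrary small changes of the tunneling
amplitudes and on-site energies. They are characterized by three conditions
on the connectivity, and each of them supports a Chern semimetal. All results
are derived analytically.
\end{abstract}

\maketitle

\section{Introduction}

Control over the phases of tunneling amplitudes has made optical lattices a
natural setting for topological band theory. Laser-assisted
tunneling~\cite{Jaksch2003} led to the realization of the Harper-Hofstadter
model~\cite{Aidelsburger2013}, and lattice shaking to that of the Haldane
model~\cite{Haldane1988,Jotzu2014}. Much effort has also gone into Chern
numbers larger than one. On the honeycomb lattice they follow from
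distant-neighbor hopping~\cite{Sticlet2013}, and on the dice lattice from
spin-orbit coupling~\cite{Wang2011}, next-nearest-neighbor
hopping~\cite{Andrijauskas2015,Dey2020} or shaking~\cite{Cheng2020}.

A Chern number requires only that the bands be separated at each momentum. It
is therefore defined also when the top of one band has exactly the energy of
the bottom of the next. One expects this coincidence only on the boundary
between an insulator and a regime of overlapping bands~\cite{Goldman2013}.
Andrijauskas \emph{et al.}~\cite{Andrijauskas2015} found instead that it fills
whole regions of the phase diagram of a dice lattice with nearest-neighbor
(NN) laser-assisted tunneling. The Chern numbers there are $\pm\{1,-2,1\}$.
They were derived analytically at one recoil momentum, whereas the shape of
the regions and the vanishing of the gap were observed numerically. Palumbo
and Meichanetzidis~\cite{Palumbo2015} found a similar Chern semimetal on a
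Lieb lattice with one diagonal bond per cell. Zero indirect gaps have since
been studied in one dimension~\cite{Palumbo2024}, in bilayers~\cite{Yang2026}
and in a cluster compound~\cite{Beitlberger2026}. To our knowledge, the filled
bands of all such Chern semimetals reported so far have Chern number $\pm1$
per layer, and it has not been known which lattices can host the phase.

In this paper we remove both limitations. We show that NN tunneling on the
dice lattice gives semimetals with any Chern number, with exact phase
boundaries (Theorem~\ref{th:flux}). We find all Chern numbers compatible with
a given size of the unit cell (Theorem~\ref{th:bound}). Finally, we give a
necessary and sufficient condition for an arbitrary two-dimensional lattice to
support a stable zero indirect gap (Theorem~\ref{th:graph}).

The first two results build on the $2q$ Dirac points of a honeycomb lattice in
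a rational magnetic field~\cite{Rhim2012,Das2020}. The closest work is that of
Das, Kaul and Murthy~\cite{Das2020}. For the flux $2\pi/q$ they showed, by
symmetry arguments and numerics, that next-nearest-neighbor hopping turns this
lattice into an insulator with Chern number $\pm q$. They also noted that
breaking translation symmetry gives the intermediate values. Here the Dirac
masses are generated by NN tunneling alone, the result is a semimetal, and the
masses are calculated exactly at every rational flux.

Section~\ref{sec:model} defines the model, Section~\ref{sec:phases} describes
its phases, and Section~\ref{sec:graph} treats general lattices.
Section~\ref{sec:end} contains concluding remarks. The proofs are given in the
Appendix.

\section{The model}\label{sec:model}

\subsection{Lattice geometry}

We use the geometry of Ref.~\cite{Andrijauskas2015}. The NN vectors are
\begin{equation}
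\bm\delta_{1,2}=\frac a2(\bm e_x\pm\sqrt3\,\bm e_y),\qquad
\bm\delta_3=-a\bm e_x .
\end{equation}
The hub sub-lattice B consists of the points $\bm r=n_1\bm a_1+n_2\bm a_2$,
where $\bm a_{1,2}=\bm\delta_{1,2}-\bm\delta_3$. Each hub has three neighbors
$\bm r+\bm\delta_j$ on the rim sub-lattice A and three neighbors
$\bm r-\bm\delta_j$ on the rim sub-lattice C.

An elementary cell contains three rhombic plaquettes. Whenever $i,j,l$ label
bond directions together, they form a cyclic permutation of $1,2,3$. A rhombus
of type $l$ is bounded by the counterclockwise loop
\begin{equation}
\bm r\to\bm r+\bm\delta_i\to\bm r+\bm\delta_i-\bm\delta_j
\to\bm r-\bm\delta_j\to\bm r .\label{eq:loop}
\end{equation}

\subsection{Tight-binding model}

The sites A and C have the energies $+\varepsilon$ and $-\varepsilon$, with
$\varepsilon>0$. We allow arbitrary complex NN amplitudes and arbitrary hub
energies, periodic under a superlattice with $q$ hubs per unit cell. In the
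order A, B, C the momentum-space Hamiltonian is
\begin{equation}
\mathcal H(\bm k)=\begin{bmatrix}
\varepsilon & V_A^\dagger(\bm k) & 0\\
V_A(\bm k) & W & V_C(\bm k)\\
0 & V_C^\dagger(\bm k) & -\varepsilon
\end{bmatrix}.\label{eq:H}
\end{equation}
All blocks are $q\times q$, and the diagonal matrix $W$ contains the hub
energies.

The main special case is the \emph{homogeneous model}. In it $W=0$, all
amplitudes have the modulus $J>0$, and the phase gained along the
loop~(\ref{eq:loop}) has the same value $\Phi_l$ for all rhombi of type $l$.
The net flux per cell is
\begin{equation}
\Phi=\Phi_1+\Phi_2+\Phi_3=2\pi\nu/q,\qquad\gcd(\nu,q)=1 .
\end{equation}
The NN model of Ref.~\cite{Andrijauskas2015} with recoil momenta $\pm\bm p$ is
the case $q=1$, with
\begin{equation}
(\Phi_1,\Phi_2,\Phi_3)=\big(\bm p\cdot\bm a_2,\,-\bm p\cdot\bm a_1,\,
\bm p\cdot(\bm a_1-\bm a_2)\big).\label{eq:recoil}
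\end{equation}
An additional uniform synthetic field~\cite{Vidal1998,Moller2018} adds
$\Phi/3$ to each flux and so produces the general homogeneous model.

To fix a gauge, put $\omega=\ee^{\ii\Phi}$ and define on the hub amplitudes
\begin{equation}
(U\phi)(n_1,n_2)=\omega^{-n_2}\phi(n_1+1,n_2),\qquad
(T\phi)(n_1,n_2)=\phi(n_1,n_2+1),
\end{equation}
so that $UT=\omega TU$. Label the rim sites $\bm r\pm\bm\delta_3$ by $\bm r$.
Then $V_A^\dagger=J\sum_jD_j^A$ and $V_C^\dagger=J\sum_jD_j^C$, where the
unitary operators
\begin{align}
(D_1^C,D_2^C,D_3^C)&=(-U,\,-T,\,1),\nonumber\\
(D_1^A,D_2^A,D_3^A)&=(-\ee^{-\ii\Phi_2}U^\dagger,\,
-\ee^{\ii\Phi_1}T^\dagger,\,1)\label{eq:D}
\end{align}
move an atom from a hub along one bond. The unit cell is spanned by $\bm a_1$
and $q\bm a_2$. The fluxes have the required values because
\begin{equation}
D_j^{A\dagger}D_i^A=\ee^{\ii\Phi_l}Y_l,\qquad
Y_l\equiv D_i^{C\dagger}D_j^C .\label{eq:XY}
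\end{equation}

\section{Phases of non-interacting fermions}\label{sec:phases}

\subsection{Chern numbers and inversion symmetry}

Order the energies as $E_1(\bm k)\le E_2(\bm k)\le\dots$. The $n$-th
\emph{direct gap} is open if $E_n(\bm k)<E_{n+1}(\bm k)$ for all $\bm k$. The
two bands \emph{touch indirectly} if, in addition,
\begin{equation}
\max_{\bm k}E_n(\bm k)=\min_{\bm k}E_{n+1}(\bm k).\label{eq:touch}
\end{equation}
A set of bands bounded by open direct gaps has the Chern number
\begin{equation}
c=-\frac1{2\pi}\int_{\rm BZ}{\rm d}^2k\,(\nabla\times\bm A)_z,\qquad
\bm A=\ii\sum_n\langle u_{n\bm k}|\nabla_{\bm k}u_{n\bm k}\rangle ,
\label{eq:chern}
\end{equation}
with the sign convention of Ref.~\cite{Andrijauskas2015}.

We divide the bands of Eq.~(\ref{eq:H}) into three consecutive groups of $q$
bands, with Chern numbers $\{c_1,c_2,c_3\}$ adding up to zero. The groups
never overlap in energy (Lemma~\ref{lem}). With one fermion per hub the lowest
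group is therefore filled, and $c_1$ gives the zero-temperature Hall
conductivity in units of the conductance quantum~\cite{Thouless1982}.

Statements about the highest group follow from those about the lowest. Invert
the lattice about a hub and change the sign of the hub amplitudes. This takes
$H$ to $-H'$, where $H'$ is again of the form~(\ref{eq:H}), with the
tunneling to A and C interchanged and the hub energies reversed in sign.
Inversion preserves the orientation of the plane, so
\begin{equation}
c_3(H)=c_1(H').\label{eq:sym}
\end{equation}
It also preserves the fluxes $\Phi_l$. In the homogeneous model $H'$ is thus
gauge equivalent to $H$, and $c_3=c_1$.

\subsection{Exact phase diagram of the homogeneous model}

The phase diagram is governed by two numbers $\eta_\pm$ that depend only on
$\nu/q$. For $\tau=\pm1$ let
\begin{equation}
\eta_\tau=\frac{\sum_{j=0}^{q-1}\rho_j\sin\theta_j}{\sum_{j=0}^{q-1}\rho_j},
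\qquad\theta_j=\frac{\tau\pi/3-2\pi\nu j}{q},\qquad
\rho_j=\prod_{n=0}^{j-1}4\sin^2\frac{\theta_n}2,\label{eq:eta}
\end{equation}
and define
\begin{equation}
\Lambda_\tau=\sum_{l=1}^3\left(1-\cos\Phi_l+2\eta_\tau\sin\Phi_l\right).
\label{eq:Lambda}
\end{equation}

\begin{theorem}\label{th:flux}
In the homogeneous model the direct gaps between the groups close exactly when
$2\varepsilon^2/J^2$ equals $\Lambda_+$ or $\Lambda_-$. If
$2\varepsilon^2/J^2$ lies strictly between these numbers, then
\begin{equation}
\{c_1,c_2,c_3\}={\rm sgn}\Big(\sum_l\sin\Phi_l\Big)\,\{q,-2q,q\}.
\end{equation}
The groups then touch indirectly at the energies $\mp\varepsilon$, each of
which is attained at $q$ isolated maxima and $q$ isolated minima. Outside this
window both indirect gaps are positive and $c_1=c_2=c_3=0$. Both
$\Lambda_\tau$ are non-negative, and
\begin{equation}
\Lambda_+-\Lambda_-=\frac{2\sqrt3\,q}{Q}\sum_l\sin\Phi_l,\qquad
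Q=\sum_{0\le n\le n'<q}\frac{P_{n'}^2}{P_n^2},\qquad
P_n=\prod_{j=1}^n\Big|2\sin\frac{\pi\nu j}q\Big| .\label{eq:width}
\end{equation}
Hence the semimetal exists at every rational net flux, whenever
$\sum_l\sin\Phi_l\ne0$.
\end{theorem}

For $q=1$ the boundaries are $\Lambda_\pm=3-2\sum_l\cos(\Phi_l\pm\pi/3)$.
With Eq.~(\ref{eq:recoil}) this gives the NN phase diagram of
Ref.~\cite{Andrijauskas2015} in closed form for all $\bm p$ and $\varepsilon$.
The first row of Table~\ref{tab} is the case solved there. The second row
shows that a unit cell of six sites already doubles the Hall conductivity over
a comparable range of detunings.

\begin{table}[h]
\caption{Examples of the semimetal phase.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\nu/q$ & $(\eta_+,\eta_-)$ & $(\Phi_1,\Phi_2,\Phi_3)$ & window &
$\{c_1,c_2,c_3\}$\\ \hline
$1$ & $(\sqrt3/2,-\sqrt3/2)$ & $(2\pi/3,2\pi/3,2\pi/3)$ &
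$0<\varepsilon/J<3/\sqrt2$ & $\{1,-2,1\}$\\
$1/2$ & $(\sqrt3/6,-\sqrt3/6)$ & $(\pi/3,\pi/3,\pi/3)$ &
$0<\varepsilon/J<\sqrt{3/2}$ & $\{2,-4,2\}$\\
$1/3$ & $(\sqrt3/6,0)$ & $(0,0,2\pi/3)$ &
$\sqrt3/2<\varepsilon/J<1$ & $\{3,-6,3\}$
\end{tabular}
\end{ruledtabular}
\end{table}

The window narrows as $q$ grows, but it need not narrow exponentially. If
$\nu$ and $q$ are consecutive Fibonacci numbers, then
$\max_{n<q}P_n\le C_0q$ with an absolute constant $C_0$ (Theorem~1 of
Ref.~\cite{Aistleitner2022}, whose exponent for the golden ratio is fixed by
Ref.~\cite{Aistleitner2023}). Since $P_nP_{q-1-n}=q$, we also have
$P_n\ge1/C_0$, and so $Q\le C_0^4q^4$. The fluxes $(\pi/2,\pi/2,\Phi-\pi)$
satisfy $\sum_l\sin\Phi_l\ge1$. They give the Chern number $q$ in a window of
width $\Lambda_+-\Lambda_-\ge2\sqrt3\,C_0^{-4}q^{-3}$.

\subsection{All Chern numbers for a given unit cell}

No other choice of NN amplitudes or of the shape of the unit cell gives a
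larger Chern number.

\begin{theorem}\label{th:bound}
Consider the Hamiltonian~(\ref{eq:H}) with $q$ hubs per unit cell.

(a) For any superlattice, any NN amplitudes and any $W$, if the direct gap
above the lowest group is open, then $|c_1|\le q$. If $c_1\ne0$, the lowest and
middle groups touch indirectly at the energy $-\varepsilon$. The same holds
for the highest group, $c_3$ and the energy $+\varepsilon$.

(b) Every triple of integers with $c_1+c_2+c_3=0$ and $|c_1|,|c_3|\le q$
occurs for the unit cell spanned by $\bm a_1$ and $q\bm a_2$.
\end{theorem}

Thus a dice semimetal with Chern number $c$ needs $3|c|$ sites per unit cell,
and this number suffices. Part (a) also explains the zero gap observed in
Ref.~\cite{Andrijauskas2015}: the Chern number enforces it. Already for $q=1$,
part (b) extends the three NN triples found there to nine, including
$\{1,0,-1\}$.

\section{Semimetal phases on general lattices}\label{sec:graph}

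We now ask which features of the dice lattice are responsible for the
semimetal. Let $\Gamma$ be any connected, doubly periodic lattice with
finitely many sites and bonds per unit cell. Bonds may cross, and different
orbitals count as different sites. A sub-lattice is the set of translates of
one site. The parameters are one real energy for each sub-lattice and one
complex amplitude for each bond of the unit cell.

We call $\Gamma$ \emph{dice-like} if it has two different sub-lattices B and C
with the following properties.
\begin{enumerate}
\item[(i)] When B is removed, the sites of C lie in finite connected clusters.
\item[(ii)] There is a \emph{tripod}: three paths from a site of C to three
non-collinear sites of B, which share only their starting point and meet B
only at their ends.
\item[(iii)] There is a \emph{bypass}: a path that joins two different sites
of B and avoids C.
\end{enumerate}

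\begin{theorem}\label{th:graph}
If $\Gamma$ is dice-like, there is a non-empty open set of parameters on which
the two lowest bands touch indirectly and the lowest band has a non-zero Chern
number. If $\Gamma$ is not dice-like, the parameters for which any two
consecutive bands touch indirectly form a set of measure zero.
\end{theorem}

On the dice lattice the bypass runs through A. The lattice of
Ref.~\cite{Palumbo2015} is dice-like too. Its diagonal bond joins two rim
sites into a cluster adjacent to three non-collinear hubs. One rim site is the
center of the tripod, and the other carries the bypass. So both known examples
belong to the same class, and neither lattice needs a symmetry to support the
phase. The honeycomb lattice becomes dice-like when next-nearest-neighbor
bonds are added on just one sub-lattice.

With their primitive cells, the NN honeycomb, kagome and Lieb lattices and the
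lattice of the Haldane model are not dice-like. On these lattices indirect
touching requires a constraint on the parameters. Theorem~\ref{th:graph} does
not classify such constrained families. The equality of the rim energies in
Eq.~(\ref{eq:H}) for $q>1$ is a constraint of this kind.

\section{Concluding remarks}\label{sec:end}

The semimetal of the laser-coupled dice lattice is the first member of an
infinite family. With NN tunneling alone, the Chern number of its filled bands
equals in modulus the denominator of the net flux, which is the largest value
that the unit cell permits. The indirect gap stays exactly zero under small
changes of the tunneling amplitudes and hub energies that respect the unit
cell. When all on-site energies are free as well, a stable zero gap occurs
precisely on the dice-like lattices.

These results concern non-interacting fermions in the tight-binding limit.
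Since the gap is zero, the Hall conductivity is quantized at the stated
filling and has no plateau as a function of the chemical potential. We have
not designed a laser configuration for the additional uniform field. The case
$\Phi_l=\pi/3$, with its small unit cell and wide window, is the natural first
target.

\appendix

\section{Details of the derivations}

\subsection{Nodes, masses and the Chern number}\label{app:lemma}

The following lemma extends the counting of singular points in
Refs.~\cite{Haldane1988,Goldman2013,Andrijauskas2015} to matrix couplings,
whose zeros need not be isolated.

Let $\mathcal H(\bm k)$ be a smooth periodic Hermitian matrix and $E$ a real
number. Suppose that $\mathcal H-E$ has a positive definite principal block
$P$, possibly empty, whose Schur complement is
\begin{equation}
h(\bm k)=\begin{bmatrix}M(\bm k)&V(\bm k)\\V^\dagger(\bm k)&0\end{bmatrix}
\label{eq:h}
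\end{equation}
with $q\times q$ blocks. A \emph{node} is a zero of $\det V$. Its \emph{mass}
$m$ is the restriction of the form $M$ to $\ker V^\dagger$. We call a node
positive or negative if $m$ is positive or negative definite. For the dice
lattice we take $E=-\varepsilon$ and eliminate A, which gives
\begin{equation}
V=V_C,\qquad M=W+\varepsilon-\frac{V_AV_A^\dagger}{2\varepsilon}.
\label{eq:M}
\end{equation}

\begin{lemma}\label{lem}
One has $E_q(\bm k)\le E\le E_{q+1}(\bm k)$ for all $\bm k$. The $q$-th direct
gap is open if and only if every node is positive or negative. In that case
$E_q=E$ exactly at the positive nodes, and $E_{q+1}=E$ exactly at the negative
nodes. The lowest $q$ bands have the Chern number
\begin{equation}
c=\frac1{2\pi}\oint_{\partial\Omega}{\rm d}\arg\det V ,\label{eq:wind}
\end{equation}
where $\Omega$ is any smooth region with the positive nodes inside and the
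negative nodes outside. If $c\ne0$, the bands $q$ and $q+1$ touch indirectly.
\end{lemma}

\emph{Proof.} We have $\mathcal H-E=L^\dagger(P\oplus h)L$ with $L$ block
triangular and with unit diagonal. By Sylvester's law, $\mathcal H-E$ and $h$
have equally many negative and equally many zero eigenvalues.

Fix $\bm k$ and let $d=\dim\ker V$. In singular-value bases
$V=V_0\oplus0_d$, with $V_0$ invertible. The principal block
$\left[\begin{smallmatrix}M_0&V_0\\V_0^\dagger&0\end{smallmatrix}\right]$ of
$h$ stays invertible when $M_0$ is scaled to zero, so it has $q-d$ eigenvalues
of each sign. Its inverse has a vanishing upper left block, so its Schur
complement is $m\oplus0_d$. Let $n_\pm$ be the numbers of positive and
negative eigenvalues of $m$. Then $h$ has $q-d+n_-$ negative and $q+d-n_+$
non-positive eigenvalues. Hence $E_q\le E\le E_{q+1}$. Moreover, $E_q<E$ if
and only if $n_-=d$, and $E_{q+1}>E$ if and only if $n_+=d$. This proves the
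statements about the energies. When the direct gap is open, the positive and
negative nodes therefore form disjoint closed sets, so a region $\Omega$
exists.

Choose a smooth function $\mu(\bm k)$ that is positive inside $\Omega$ and
negative outside. Deform $L$ linearly to the identity, and then $M$ linearly
to $\mu$ times the identity. Every mass keeps its sign, so the direct gap
stays open and $c$ is unchanged. At the end the lowest $q$ bands are spanned
by the columns of
\begin{equation}
\Psi=\begin{bmatrix}V\\-R\end{bmatrix}\ \text{in }\Omega,\qquad
\Psi'=\begin{bmatrix}-R'\\V^\dagger\end{bmatrix}\ \text{outside }\Omega ,
\end{equation}
where $R=\mu/2+(\mu^2/4+V^\dagger V)^{1/2}$ and
$R'=-\mu/2+(\mu^2/4+VV^\dagger)^{1/2}$. These matrices are positive definite
in their respective regions, including the boundary. On $\partial\Omega$ one
has $\Psi'=-\Psi V^{-1}R'$. After orthonormalization the two Berry connections
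thus differ by $\bm A'-\bm A=\nabla\arg\det V$, and Stokes' theorem turns
Eq.~(\ref{eq:chern}) into Eq.~(\ref{eq:wind}).

If one type of node is absent, we may take $\Omega$ empty or equal to the
whole zone, so $c=0$. Hence $c\ne0$ requires both types, which gives
Eq.~(\ref{eq:touch}). \hfill$\square$

\subsection{The homogeneous model: proof of Theorem~\ref{th:flux}}
\label{app:flux}

\subsubsection{Nodes}

Put $z_1=\ee^{\ii\bm k\cdot\bm a_1}$, $z_2=\ee^{\ii q\bm k\cdot\bm a_2}$ and
$x_j=z_1\omega^{-j}$. On Bloch states $(U\phi)_j=x_j\phi_j$ and
$(T\phi)_j=\phi_{j+1}$, with $\phi_{j+q}=z_2\phi_j$. Therefore
\begin{equation}
J^{-q}\det V_C^\dagger=\prod_{j=0}^{q-1}(1-x_j)-z_2=1-z_1^q-z_2 .
\label{eq:det}
\end{equation}
The nodes form two families $\tau=\pm1$ of $q$ points each, given by
$z_1^q=\ee^{\ii\tau\pi/3}$ and $z_2=\ee^{-\ii\tau\pi/3}$.

At a node, the Jacobian of the function~(\ref{eq:det}) with respect to
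$(\arg z_1,\arg z_2)$ is $-q\sin(2\pi\tau/3)$. Passing to $(k_x,k_y)$ reverses
its sign, because $(\bm a_1\times\bm a_2)_z<0$. Complex conjugation reverses
it again. So $\det V_C$ has the winding number $-\tau$ at each node of the
family $\tau$.

The kernel of $V_C^\dagger$ is spanned by the solution of
$\phi_{j+1}=(1-x_j)\phi_j$. Brackets $\langle\cdot\rangle$ denote averages in
this normalized state. At $z_1=\ee^{\ii\tau\pi/(3q)}$ we have
$x_j=\ee^{\ii\theta_j}$ and $|\phi_j|^2\propto\rho_j$, so
${\rm Im}\langle U\rangle=\eta_\tau$. Moving to another node of the family
only shifts the index $j$ and leaves $\langle U\rangle$ unchanged.

\subsubsection{Masses}

The unit vectors $e_j=D_j^C\phi$ satisfy $e_1+e_2+e_3=0$. Taking norms gives
${\rm Re}\langle e_i|e_j\rangle=-1/2$. Taking inner products with $e_1$ and
$e_2$ shows that $\langle e_1|e_2\rangle$, $\langle e_2|e_3\rangle$ and
$\langle e_3|e_1\rangle$ have equal imaginary parts. Since
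$\langle Y_l\rangle=\langle e_i|e_j\rangle$ and $Y_2=-U$, we obtain
\begin{equation}
\langle Y_1\rangle=\langle Y_2\rangle=\langle Y_3\rangle
=-\langle U\rangle=-\tfrac12-\ii\eta_\tau .\label{eq:Y}
\end{equation}
Equations~(\ref{eq:XY}) and~(\ref{eq:M}) now give
\begin{equation}
\langle V_AV_A^\dagger\rangle
=J^2\Big(3+2\,{\rm Re}\sum_l\ee^{\ii\Phi_l}\langle Y_l\rangle\Big)
=J^2\Lambda_\tau,\qquad
m_\tau=\varepsilon-\frac{J^2\Lambda_\tau}{2\varepsilon}.
\end{equation}
In particular $\Lambda_\tau\ge0$. By Lemma~\ref{lem} and Eq.~(\ref{eq:sym}),
\begin{equation}
c_1=c_3=\frac q2\,({\rm sgn}\,m_--{\rm sgn}\,m_+).
\end{equation}
If both masses have the same sign, only one of the bands $q$ and $q+1$ reaches
$-\varepsilon$, and the indirect gap is positive. All of
Theorem~\ref{th:flux} follows once we show that
\begin{equation}
\eta_+-\eta_-=\sqrt3\,q/Q .\label{eq:etadiff}
\end{equation}

\subsubsection{Width of the window}

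At a node $\prod_j|1-x_j|=1$, so $\rho_j$ extends periodically to all integers
$j$. Consider the moments $S_n=\sum_j\rho_jx_j^n$, summed over one period.
Shift $j\to j+1$ and use $\rho_{j+1}=(2-x_j-x_j^{-1})\rho_j$ and
$x_{j+1}=\omega^{-1}x_j$. This yields
\begin{equation}
S_{n+1}+S_{n-1}=(2-\omega^n)S_n ,\label{eq:rec}
\end{equation}
the same recurrence for both families. Together with
$S_{n+q}=\ee^{\ii\tau\pi/3}S_n$ it gives the values of
$\eta_\tau={\rm Im}(S_1/S_0)$ in Table~\ref{tab}.

From now on $x_j$, $\theta_j$ and $\rho_j$ refer to $\tau=+1$. For $\tau=-1$
the corresponding quantities are $x_{-j}^{-1}$ and, up to normalization, the
weights $1/\rho_{1-j}$. We thus have two solutions of Eq.~(\ref{eq:rec}),
\begin{equation}
S_n^+=\sum_j\rho_jx_j^n,\qquad S_n^-=\sum_j\frac{x_j^{-n}}{\rho_{j+1}} .
\end{equation}
Their Wronskian $\mathcal W=S_{n+1}^+S_n^--S_n^+S_{n+1}^-$ is independent of
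$n$. Average it over $n=0,\dots,q-1$. Because $\omega$ is a primitive $q$-th
root of unity, only the diagonal terms of the double sum survive:
\begin{equation}
\mathcal W=\sum_j\frac{\rho_j}{\rho_{j+1}}(x_j-x_j^{-1})
=\ii\sum_j\cot\frac{\theta_j}2=\ii q\cot\frac\pi6=\ii\sqrt3\,q .
\label{eq:wronskian}
\end{equation}
Here we used $\sum_{j=0}^{q-1}\cot(\alpha+\pi j/q)=q\cot q\alpha$. At $n=0$,
Eq.~(\ref{eq:Y}) gives $\mathcal W=\ii S_0^+S_0^-(\eta_+-\eta_-)$. Finally,
\begin{equation}
S_0^+S_0^-=\sum_{j=1}^{q}\sum_{n=0}^{q-1}\frac{\rho_{j+n}}{\rho_j}
=\sum_{j=1}^{q}\sum_{n=0}^{q-1}\ \prod_{j'=j}^{j+n-1}|1-z_1\omega^{-j'}|^2 .
\end{equation}
The last expression is a trigonometric polynomial in $\arg z_1$ of degree less
than $q$. It is invariant under $z_1\to\omega z_1$, hence constant. At $z_1=1$
the terms containing $j'=q$ vanish, and the others add up to $Q$. This proves
Eq.~(\ref{eq:etadiff}). \hfill$\square$

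The zero mode used here is the cyclic quantum dilogarithm~\cite{Faddeev1994}.
Sums of the type $S_n^\pm$, and determinant relations similar to
Eq.~(\ref{eq:wronskian}), appear in the work of Garoufalidis and Zagier on the
figure-eight knot~\cite{Garoufalidis2024}.

\subsection{General unit cells: proof of Theorem~\ref{th:bound}}

\subsubsection{Upper bound}

By Eq.~(\ref{eq:sym}) it suffices to treat $c_1$, and the indirect touching is
part of Lemma~\ref{lem}. For the bound we use Bernstein's
theorem~\cite{Bernstein1975}. If the exponents of two Laurent polynomials in
two variables lie in convex polygons $\Delta_1$ and $\Delta_2$, their number
of isolated common zeros in $(\mathbb C\setminus\{0\})^2$ is at most
\begin{equation}
{\rm area}(\Delta_1+\Delta_2)-{\rm area}\,\Delta_1-{\rm area}\,\Delta_2 .
\label{eq:bernstein}
\end{equation}
Applying it to a polynomial and its conjugate is a standard
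device~\cite{Mikhalkin2017}. For its use in band theory see
Ref.~\cite{Faust2022}.

Assume $c_1\ne0$. Then $f=\det V_C$ is not identically zero, since the
connected zone cannot be the union of the two types of nodes. It is a Laurent
polynomial in the Bloch factors $z_1,z_2$ of the superlattice. Each term of
the determinant pairs the $q$ hubs with the $q$ sites C along NN bonds. Up to
a factor common to all terms, it depends on $\bm k$ as
$\exp[-\ii\bm k\cdot(\bm\delta_{j_1}+\dots+\bm\delta_{j_q})]$. The exponents
of $f$ therefore lie in a translate $\Delta$ of the triangle with vertices
$-q\bm\delta_j$. This triangle covers $q^2/2$ elementary cells, so
${\rm area}\,\Delta=q/2$ in units of the superlattice cell.

Divide $f$ by one of its monomials, so that $0\in\Delta$. Then subtract a
small regular value of $f$ on the Brillouin zone, which exists by Sard's
theorem. Neither step changes the integral~(\ref{eq:wind}). The resulting
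polynomial $\tilde f$ has only non-degenerate zeros on the zone. Their winding
numbers $\pm1$ add up to $c_1$ inside $\Omega$ and to $-c_1$ outside, so there
are at least $2|c_1|$ of them.

Each of these zeros is a non-degenerate, hence isolated, common complex zero
of $\tilde f(z_1,z_2)$ and
$\overline{\tilde f(1/\bar z_1,1/\bar z_2)}$. Their polygons are $\Delta$ and
$-\Delta$. For a triangle, the hexagon $\Delta+(-\Delta)$ has six times the
area of $\Delta$. Equation~(\ref{eq:bernstein}) gives $2|c_1|\le3q-q=2q$.

\subsubsection{Realization of all triples}

Take $\Phi=2\pi/q$ in Eq.~(\ref{eq:D}), a small $W$, and
\begin{equation}
V_A^\dagger=J_A(D_1^A+D_2^A+\kappa D_3^A),\qquad
V_C^\dagger=J_C(D_1^C+D_2^C+D_3^C),
\end{equation}
with $J_A,J_C>0$ and real $\kappa$ close to $1$. The nodes and zero modes are
those of Appendix~\ref{app:flux}. The masses are
\begin{equation}
m=\langle W\rangle+\varepsilon-\frac{J_A^2\lambda_\tau}{2\varepsilon},
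\label{eq:m2}
\end{equation}
where $\lambda_\tau=\langle V_AV_A^\dagger\rangle/J_A^2\ge0$ depends only on
the family. By Eqs.~(\ref{eq:XY}) and~(\ref{eq:Y}),
\begin{equation}
\lambda_+-\lambda_-=2(\eta_+-\eta_-)s_1,\qquad
s_1=\kappa\sin\Phi_1+\kappa\sin\Phi_2+\sin\Phi_3 .
\end{equation}

The average $\langle U\rangle=z_1\sum_j|\phi_j|^2\omega^{-j}$ is non-zero and
is the same throughout a family, while $z_1$ varies. Different nodes of a
family thus have different densities $|\phi_j|^2$. For generic $W$ they have
different values of $\langle W\rangle$.

Let $s_1\ne0$ and $\tau_1={\rm sgn}\,s_1$, and increase $J_A$ from zero. At
first all masses are positive and $c_1=0$. For small generic $W$, the $q$
masses of the family $\tau_1$ change sign one at a time, before any mass of
the other family does. Each change removes a node of winding number $-\tau_1$
from $\Omega$. Hence $c_1$ takes all the values $0,\tau_1,\dots,q\tau_1$,
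independently of $J_C$.

For $c_3$ we repeat this for $H'$, in which $\kappa$ multiplies $D_3^C$. The
determinant~(\ref{eq:det}) becomes $\kappa^q-z_1^q-z_2$. For $\kappa$ near $1$
there are still two families of $q$ nodes related by $z_1\to\omega z_1$, with
the same winding numbers. By continuity $\langle U\rangle\ne0$, and
$\eta'_\tau={\rm Im}\langle U\rangle$ satisfies $\eta_+'>\eta_-'$. The
relation $e_1+e_2+\kappa e_3=0$ fixes ${\rm Re}\langle Y_l\rangle$
independently of the node, and it gives
${\rm Im}(\langle Y_1\rangle,\langle Y_2\rangle,\langle Y_3\rangle)
=-\eta_\tau'(1,1,\kappa)$. The role of $s_1$ is therefore played by
\begin{equation}
s_3=\sin\Phi_1+\sin\Phi_2+\kappa\sin\Phi_3 .
\end{equation}
Varying $J_C$ makes $c_3$ take all values from $0$ to $q\,{\rm sgn}\,s_3$,
independently of $J_A$.

It remains to realize all four sign patterns of $(s_1,s_3)$. For $\kappa=1$,
the fluxes $(\pm\pi/2,\pm\pi/2,\Phi\mp\pi)$ give $s_1=s_3=\pm2-\sin\Phi$. For
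opposite signs take the fluxes $(0,\pi/q-\pi/2,\pi/q+\pi/2)$ if $q\ne2$, and
$(\pi,-\pi/2,\pi/2)$ if $q=2$. Then $\sum_l\sin\Phi_l=0$ and
$\sin\Phi_3\ne0$, so $s_3=-s_1=(\kappa-1)\sin\Phi_3$ can have either sign.
\hfill$\square$

\subsection{General lattices: proof of Theorem~\ref{th:graph}}

We shall use the following fact. A connected component of a periodic subgraph
that contains two sites of one sub-lattice is invariant under the translation
between them. A component is therefore finite if and only if no non-zero
translation preserves it, and it then contains at most one site of each
sub-lattice.

\subsubsection{Dice-like lattices support a Chern semimetal}

Call the sites of B hubs, and the sites outside B and C links. Give all links
the energy $1$. Give the three tripod bonds at C complex amplitudes
$t_1,t_2,t_3$, the other tripod bonds the amplitude $-\alpha$, the remaining
bypass bonds the amplitude $-\beta$, and all other bonds the amplitude zero.
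This is consistent with periodicity, since by (i) no two tripod bonds are
translates of each other. Fix a small $\alpha>0$ and let $0\le\beta\le\alpha$.
The block of the links is then positive definite, and its inverse is a
convergent geometric series. At $E=0$ its Schur complement is
\begin{equation}
\begin{bmatrix}\varepsilon_B-\Sigma(\bm k)&g(\bm k)\\
g^*(\bm k)&\xi\end{bmatrix}.\label{eq:two}
\end{equation}
By (i), no walk through links joins two different sites of C. Hence $\xi$ is
independent of $\bm k$, for any values of the parameters. We choose the energy
of C so that $\xi=0$. Lemma~\ref{lem} then applies with $q=1$.

The function $\Sigma$ does not involve the $t_j$. It is a sum of Bloch phases
with positive weights, over walks from hub to hub through links. For
$\beta>0$ the bypass contains such a walk between different hubs, so $\Sigma$
depends on $\bm k$. Let $\beta^d\sigma(\bm k)$ be the lowest term of its
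expansion in $\beta$ that does so. The function $\sigma$ is real-analytic and
non-constant.

At $\beta=0$ we have
$g=\sum_j\gamma_jt_j\ee^{-\ii\bm k\cdot\bm y_j}$, where $\gamma_j\ne0$ and
$\bm y_j$ are the ends of the tripod. As these are non-collinear, the map
$\bm k\mapsto(\ee^{-\ii\bm k\cdot(\bm y_1-\bm y_3)},
\ee^{-\ii\bm k\cdot(\bm y_2-\bm y_3)})$ is a covering of tori with a finite
kernel $\mathcal G$. For generic $\bm k_1,\bm k_2$ we can choose non-zero
$t_j$ such that $g(\bm k_1)=g(\bm k_2)=0$. Up to a common phase, three numbers
of fixed non-zero moduli add up to zero in at most two ways, as a triangle and
its mirror image. Here the two ways are distinct, so the triangle is
non-degenerate. The zeros of $g$ are thus $\bm k_1+\mathcal G$ and
$\bm k_2+\mathcal G$. They are non-degenerate, with winding number $+1$ on one
set and $-1$ on the other.

The continuous function
$\hat\sigma(\bm k)=\max_{\bm k'\in\bm k+\mathcal G}\sigma(\bm k')$ is not
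constant. Otherwise finitely many translates of a level set of $\sigma$, which
has measure zero, would cover the zone. We may therefore assume
$\hat\sigma(\bm k_1)>\hat\sigma(\bm k_2)$. Pick $\sigma_0$ between these two
values and different from the values of $\sigma$ at the zeros. For small
$\beta>0$ the zeros move only slightly, and we can choose $\varepsilon_B$ so
that
\begin{equation}
\varepsilon_B-\Sigma(\bm k)=\beta^d\,[\sigma_0-\sigma(\bm k)+O(\beta)].
\end{equation}
Negative nodes now exist, and all of them come from $\bm k_1+\mathcal G$, so
they have equal winding numbers. The winding numbers of all nodes add up to
zero. Hence $c\ne0$ by Eq.~(\ref{eq:wind}).

Now change all parameters slightly, including the amplitudes that were zero.
The entry $\xi(E)$ of the Schur complement of $\mathcal H-E$ is still
independent of $\bm k$, and ${\rm d}\xi/{\rm d}E\le-1$. So it vanishes at some
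$E$ near zero, where Lemma~\ref{lem} applies again. The open direct gap and
the Chern number are stable under small changes, and the lemma then gives
indirect touching.

\subsubsection{A stable indirect touching requires a dice-like lattice}

Suppose that the bands $n$ and $n+1$ touch indirectly on a set of parameters
of positive measure. By the Tarski-Seidenberg theorem this set is
semialgebraic, so it contains a non-empty open set $\mathcal O$. Let $E_*$ be
the touching energy, regarded as a function on $\mathcal O$. We begin with
first-order perturbation theory at the band edges, in the spirit of
Ref.~\cite{Klopp2000}.

\emph{Step 1: all states at the touching energy have the same densities.} Let
$\psi$ and $\psi'$ be Bloch eigenstates of energy $E_*$, normalized per cell,
at a maximum of $E_n$ and at a minimum of $E_{n+1}$. Since the direct gap is
open, $E_n$ is the highest of any levels degenerate with $\psi$, and $E_{n+1}$
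is the lowest of any levels degenerate with $\psi'$. A small change
$\delta H$ of the parameters therefore gives
\begin{equation}
\langle\psi|\delta H|\psi\rangle-O(\|\delta H\|^2)\le\delta E_*\le
\langle\psi'|\delta H|\psi'\rangle+O(\|\delta H\|^2).
\end{equation}
Applying this to $\pm\delta H$ shows that the two linear terms coincide. So
$E_*$ is differentiable, and
${\rm d}E_*=\langle\psi|{\rm d}H|\psi\rangle$ for \emph{every} normalized
Bloch eigenstate of energy $E_*$. The site densities $|\psi(x)|^2$ and the
bond products $\psi^*(x)\psi(y)$ are thus given by derivatives of $E_*$, and
they are the same for all these states.

Let $\mathcal S$ be the union of the sub-lattices on which the density is
non-zero. On each connected component of $\mathcal S$, the densities and bond
products fix $\psi$ up to a phase. If $\mathcal S$ were all of $\Gamma$, then
$\psi'$ would be proportional to $\psi$. The two states would have the same
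momentum and the direct gap would close. Hence $\mathcal S\ne\Gamma$.

\emph{Step 2: the boundary amplitudes do not affect $E_*$.} A limit of
eigenstates at the touching energy is again such a state. By compactness,
$\mathcal S$ cannot shrink under a sufficiently small change of the
parameters. Choose a point of $\mathcal O$ where $\mathcal S$ is maximal. Then
$\mathcal S$ is constant in a small box around this point. Let $\bm t$ denote
the amplitudes of the bonds between $\mathcal S$ and its complement. By
Step~1, $\partial E_*/\partial\bm t=0$ in the box. So $E_*$ is independent of
$\bm t$, and so are the densities and bond products. From now on we vary only
$\bm t$.

\emph{Step 3: the components of $\mathcal S$ are translates of one component
$\mathcal R$.} Otherwise $\mathcal S$ splits into two periodic parts with no
bond between them. Multiply the boundary amplitudes of the first part by a
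real $s\ne1$ close to $1$, and divide $\psi$ on this part by $s$. The
eigenvalue equation still holds at every site, with the same energy. The ratio
of the densities in the two parts has changed, which contradicts Step~2.

\emph{Step 4: conditions (i) and (ii).} Up to a phase, $\psi$ restricted to
$\mathcal R$ is a fixed function without zeros, independent of $\bm t$. The
momentum $\bm k$ then determines $\psi$ everywhere. Let $b\ge1$ be the number
of sub-lattices outside $\mathcal S$ that are adjacent to $\mathcal S$. At a
site $x$ of each of them, the eigenvalue equation reads
\begin{equation}
\sum_{y\in\mathcal S}t_{xy}\,\psi(y)=0 .\label{eq:dark}
\end{equation}
These are $b$ non-trivial complex linear equations, involving disjoint sets of
amplitudes. For a given $\bm k$ they confine $\bm t$ to a subspace of real
codimension $2b$. As $\bm k$ varies, these subspaces must cover an open set of
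$\bm t$. By Sard's theorem they must depend on at least $2b$ real parameters.
Hence $b=1$, and a family of subspaces with only one parameter does not
suffice. Call the single adjacent sub-lattice B.

If a translation $\bm a\ne0$ preserved $\mathcal R$, then
$\ee^{\ii\bm k\cdot\bm a}=\psi(x+\bm a)/\psi(x)$ would be fixed, leaving at
most one parameter. So $\mathcal R$ is a finite component of $\Gamma$ with B
removed. Let $\bm y_j$ be the positions of the sites of B adjacent to
$\mathcal R$. Equation~(\ref{eq:dark}) takes the form
$\sum_jg_j\ee^{-\ii\bm k\cdot\bm y_j}=0$, with $g_j$ linear in $\bm t$ and
independent of $\bm k$. If the $\bm y_j$ were collinear, this equation would
depend on only one component of $\bm k$. So three of them are non-collinear.

Join these three sites through $\mathcal R$ by a minimal tree in which they
are the leaves. The tree has exactly one branch point, which lies in
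$\mathcal R$. Call its sub-lattice C. Then (i) and (ii) hold.

\emph{Step 5: condition (iii).} Suppose there is no bypass, and remove C from
$\Gamma$. A remaining component that meets B contains only one site of B, so
no translation preserves it and it is finite. A component that does not meet B
is adjacent to C, so it lies in a translate of $\mathcal R$ and is finite too.

The matrix obtained from $\mathcal H(\bm k)$ by deleting the row and column of
C therefore has eigenvalues $\mu_1\le\mu_2\le\dots$ that are independent of
$\bm k$. Cauchy interlacing gives
$E_n(\bm k)\le\mu_n\le E_{n+1}(\bm k)$, so $E_*=\mu_n$ throughout
$\mathcal O$. Thus $E_*$ does not depend on the on-site energy of C. By Step~1
the density on C vanishes, which contradicts ${\rm C}\subset\mathcal S$. So a
bypass exists and $\Gamma$ is dice-like. \hfill$\square$

\end{document}
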